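\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title[Topological Loops Need Not Be Completely Regular]{Hausdorff Topological Loops\\ Need Not Be Completely Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A regular submetrizable topological loop which is not completely regular is constructed in ZFC. It is covered by a
regular Hausdorff topological loop on which continuous real-valued functions do not separate points. Both loops are
commutative and satisfy the identity $x(xy)=y$. It follows that a regular rectifiable space need not be Tychonoff,
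or even functionally Hausdorff.
\end{abstract}

\maketitle

The subject of this paper is separation in topological loops, that is, in the structures obtained from topological
groups by dropping associativity. Every Hausdorff topological group is completely regular. The usual proof multiplies
neighborhoods of the identity to obtain a family of open sets indexed by dyadic rationals, and it rearranges brackets
at each step. For loops, only the proof of regularity survives.

Whether every Hausdorff topological loop is completely regular is an old question of the theory initiated by
Hofmann~\cite{Hof}; see the survey \cite{HS} by Hofmann and Strambach. The same question has been asked about the wider
class of rectifiable spaces (see \cite{Arh} and~\cite{BRe}). Gul'ko \cite{Gul} proved that rectifiable $T_0$-spaces are
regular and that the first-countable ones are metrizable. Banakh and Ravsky \cite{BRa} showed that regularity implies
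complete regularity when associativity is kept and the continuity of inversion is dropped instead. As far as we know,
the questions about loops and rectifiable spaces have remained open. We answer both of them in the negative
(Theorem~\ref{t2}). We then show that a Hausdorff topological loop may contain two points at which all continuous
real-valued functions agree (Theorem~\ref{t3}). Our examples are Steiner loops, the nonassociative analogues of Boolean
groups.

The plan of the construction comes from Sipacheva's paper \cite{Sip} on the covering dimension of topological groups.
There a pathology is first realized in spaces which are built from Bernstein subsets of the Cantor set and have bases
consisting of sets closed in a coarser non-Archimedean topology. It is then carried over to free Boolean groups by the
retraction of Gartside, Reznichenko, and Sipacheva~\cite{GRS}, which cancels nearby letters of a word until one letter
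is left. We make a space of the same kind a retract of its free Steiner loop (Theorem~\ref{t1}). The new point is that,
in the absence of associativity, we are free to refuse a cancellation. This makes the retraction almost multiplicative,
with an error bounded by any prescribed clopen neighborhood of the diagonal, even by one which belongs to no
compatible uniformity.

\section{Preliminaries}

We write $\mathbb N$ for the positive integers, $\omega$ for the nonnegative integers, and $\mathbb Z_2$ for the group
of order two. A space is \emph{zero-dimensional} if its clopen sets form a base, \emph{submetrizable} if its topology
contains a metrizable one, and \emph{functionally Hausdorff} if continuous real-valued functions separate its points.

A \emph{loop} is a set with a multiplication and an identity element $e$ in which the equations $ax=b$ and $ya=b$ are
uniquely solvable. A \emph{topological loop} is a loop with a topology in which $ab$ and both solutions depend
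continuously on $(a,b)$. A \emph{Steiner loop} is a commutative loop satisfying the identity $x(xy)=y$. In such a loop
$xx=e$, and the relation $ab=c$ is invariant under all permutations of $a$, $b$, and $c$. Both solutions above equal
$ab$, so a Steiner loop with continuous multiplication is a topological loop. The associative Steiner loops are
exactly the Boolean groups.

A space $Z$ is \emph{rectifiable} if there exists a point $e\in Z$ and a homeomorphism of $Z\times Z$ onto itself
which preserves the first coordinate and takes each $(x,x)$ to $(x,e)$. For a topological Steiner loop,
$(x,y)\mapsto(x,xy)$ is such a homeomorphism.

\begin{remark}
\label{r1}
Here is the standard proof that a Hausdorff topological Steiner loop is regular. Given a neighborhood $C$ of a point
$a$, take open sets $A\ni a$ and $U\ni e$ with $AU\subset C$. If $y\in\overline A$, then the open set $yU$ meets $A$.
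Thus, $yu\in A$ for some $u\in U$, and $y=(yu)u\in C$.
\end{remark}

We need the usual description of the \emph{free Steiner loop} $S(X)$ of a set $X$ (see, e.g., \cite{MS}). Its elements
and their lengths are defined recursively. The element $e$ has length $|e|=0$, and the points of $X$ have length~$1$.
Suppose that $t$ and $s$ are distinct elements different from $e$ and neither is a constituent of the other. Then the
formal unordered pair $[t,s]=[s,t]$ is an element of length $|t|+|s|$. We call it a \emph{bracket} and call $t$ and $s$
its \emph{constituents}; only brackets have constituents. The notation $[t,s]$ always presupposes that $t$ and $s$
satisfy these conditions. The multiplication is commutative and is given by
$$
tt=e,\qquad te=t,\qquad t[t,s]=s,\qquad\text{and}\qquad ts=[t,s]\ \text{ in all other cases}.
$$
Thus, a triple $(a,b,ab)$ either is a permutation of some $(t,t,e)$ or consists of a bracket and its two constituents.

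By a \emph{scale} on a space $X$ we mean a sequence of equivalence relations $\sim_k$, $k\in\mathbb N$, such that
\begin{enumerate}
\item[(a)] all equivalence classes are open, and $x\sim_{k+1}y$ implies $x\sim_k y$;
\item[(b)] if $x\ne y$, then $x\not\sim_k y$ for some $k$;
\item[(c)] $X$ has a base consisting of \emph{weakly closed} sets, that is, of sets closed in the topology generated by
the equivalence classes.
\end{enumerate}
This is the metrizable case of the condition used in \cite{GRS} and~\cite{Sip}.

Let $X^*$ be the topological sum of the spaces $X^n$, $n\in\omega$. We regard its points as finite strings, denote the
empty string by $\varnothing$, and denote concatenation by $\alpha^\frown\beta$. Let $E$ be a reflexive symmetric
relation on $X$. Three strings are \emph{$E$-matched} if the set of all their positions can be split into pairs so that
the two positions in each pair belong to different members of the triple and carry $E$-related points. This property
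does not depend on the order of the three strings. The triples $(\alpha,\alpha,\varnothing)$ and
$(\alpha,\beta,\alpha^\frown\beta)$ are always $E$-matched. If $E$ is clopen in $X\times X$, then the set of
$E$-matched triples is clopen in $(X^*)^3$, because, for strings of given lengths, it is a finite Boolean combination
of preimages of $E$ under projections.

We also use the following classical fact.

\begin{theoremA}
\label{tA}
The Cantor set $\{0,1\}^\omega$ contains pairwise disjoint sets $T_n$, $n\in\omega$, each of which has nonmeager
intersection with every nonempty open set.
\end{theoremA}

Indeed, a recursion of length $2^\omega$ chooses distinct points $p(K,n)\in K$ for all nonempty perfect sets $K$ and all
$n\in\omega$. The Bernstein sets $T_n=\{p(K,n):K\text{ is nonempty and perfect}\}$ are as required, since a nonempty
open set minus a meager set contains a nonempty perfect set.

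\section{Free Steiner Loops Admit\\ Almost Multiplicative Retractions}

\begin{theorem}
\label{t1}
Let $X$ be a nonempty space with a scale, and let $E$ be a reflexive symmetric relation on $X$ which is clopen in
$X\times X$. Then there exists a topology on $S(X)$ and a continuous map $\ell\colon S(X)\to X^*$ with the following
properties:
\begin{enumerate}
\item[\textup{(1)}] $S(X)$ is a zero-dimensional submetrizable topological loop containing $X$ as a subspace\textup;
\item[\textup{(2)}] $\ell(e)=\varnothing$ and $\ell(x)=x$ for all $x\in X$\textup;
\item[\textup{(3)}] the strings $\ell(a)$, $\ell(b)$, and $\ell(ab)$ are $E$-matched for all $a,b\in S(X)$.
\end{enumerate}
\end{theorem}

In particular, $X$ is a retract of $S(X)$: send $t$ to the first entry of $\ell(t)$, or to a fixed point of $X$ if
$\ell(t)$ is empty.

We write $S$ for $S(X)$. We first define $\ell$ and then, in four lemmas, find the topology. Informally, if the
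constituents of a bracket almost cancel, then the bracket inherits its string from what would remain after the
cancellation, provided that this agrees with~(3). If no such cancellation is available, then the strings of the
constituents are concatenated.

By recursion on $|t|$, we assign to each $t\in S$ a string $\ell(t)$, a \emph{rank} $\rho(t)\in\omega$, a \emph{parent}
$t^-\in S$, and \emph{types} $\theta_k(t)$ for $k\in\mathbb N$. If $\rho(t)=0$, then $t^-=e$, and if $\rho(t)>0$, then
$|t^-|<|t|$. The types are finite nested tuples made of integers and of classes of the relations $\sim_k$; we fix a
linear order on the set of all such tuples. We write $t\approx_k s$ if $\theta_k(t)=\theta_k(s)$. Along with the
recursion, we verify that
\begin{equation}
\label{e1}
\text{if $t\ne s$, then $t\not\approx_k s$ for all sufficiently large $k$.}
\end{equation}

For elements which have already been treated, we use the following notation. Given $t\ne s$, we write $t\prec s$ if
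$\theta_k(t)<\theta_k(s)$ for the least $k$ at which these types differ. By $t^{(k)}$ we denote the first term of rank
less than $k$ in the sequence $t,t^-,(t^-)^-,\dots$. We define elements $p_{k,i}(t)$ for $i\in\{\pm1,\pm2\}$ by
\begin{align*}
(p_{k,1}(t),p_{k,-1}(t))&=(t^{(k)},e),\\
(p_{k,2}(t),p_{k,-2}(t))&=
\begin{cases}
(v,w)&\text{if $t^{(k)}=[v,w]$ and $v\prec w$},\\
(t^{(k)},e)&\text{if $t^{(k)}$ is not a bracket}.
\end{cases}
\end{align*}
Note that $p_{k,i}(t)\,p_{k,-i}(t)=t^{(k)}$ and $|p_{k,i}(t)|\le|t|$. An ordered pair $(t,s)$ \emph{passes the test}
$(k,i)$ if
$$
p_{k,i}(t)\approx_k s\quad\text{and}\quad \ell(t),\ \ell(s),\ \ell(p_{k,-i}(t))\ \text{ are $E$-matched}.
$$
We refer to $k$ as the \emph{level} of this test.

The recursion starts with $e$ and the points $x\in X$. They have rank $0$, and their strings are given by~(2). The
type $\theta_k(e)$ is the empty tuple, and $\theta_k(x)$ is the tuple whose only term is the $\sim_k$-class of~$x$.

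Let $u=[t,s]$, where $t\prec s$. For $k>\rho(t)$, each $p_{k,i}(t)$ is $t$, $e$, or a constituent of $t$, so it differs
from $s$. The same is true with $t$ and $s$ interchanged. By \eqref{e1}, the pairs $(t,s)$ and $(s,t)$ pass only
finitely many tests.
\begin{itemize}
\item If they pass no test, then we set $\rho(u)=0$, $u^-=e$, and $\ell(u)=\ell(t)^\frown\ell(s)$.
\item Otherwise, let $\rho(u)=k$ be the greatest level of a test passed by one of them. Let $(v,w)$ be $(t,s)$ if this
pair passes a test of level $k$, and let it be $(s,t)$ if not. Take the least $i$ for which $(v,w)$ passes the test
$(k,i)$, and set $u^-=p_{k,-i}(v)$ and $\ell(u)=\ell(u^-)$.
\end{itemize}
In both cases, we put
$$
\theta_k(u)=
\begin{cases}
\theta_k(u^-)&\text{if $k\le\rho(u)$},\\
\bigl(\rho(u),\theta_k(t),\theta_k(s),\theta_k(u^-)\bigr)&\text{if $k>\rho(u)$}.
\end{cases}
$$
To check \eqref{e1}, consider two distinct elements and levels $k$ exceeding their ranks. If both are brackets, then
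their first or their second constituents differ, and the induction hypothesis applies. If both belong to $X$, then (a)
and (b) apply. In the remaining cases, the types are tuples of different lengths. This completes the recursion.

Properties (2) and (3) hold by construction, in view of the description of the triples $(a,b,ab)$ in Section~1. Two
more facts follow directly from the definitions:
\begin{enumerate}
\item[(F1)] If $1\le k\le\rho(u)$, then each of the maps $\ell$, $\theta_k$, and $p_{k,i}$ takes the same value at $u$
and at~$u^-$.
\item[(F2)] If $t$ and $s$ do not form a bracket and $k>\max\{\rho(t),\rho(s)\}$, then, for some $i$, we have
$(s,ts)=(p_{k,i}(t),p_{k,-i}(t))$ or $(t,ts)=(p_{k,i}(s),p_{k,-i}(s))$.
\end{enumerate}

\begin{lemma}
\label{l1}
Suppose that $t\approx_k t'$ and $j\le k$. Then $t\approx_j t'$ and $p_{j,i}(t)\approx_k p_{j,i}(t')$ for all $i$.
Moreover, the strings $\ell(t)$ and $\ell(t')$ have the same length, and their corresponding entries are
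$\sim_k$-equivalent.
\end{lemma}

\begin{proof}
We use induction on $|t|+|t'|$. By (F1), we may replace $t$ and $t'$ with $t^{(k)}$ and $t'^{(k)}$ and so assume that
both ranks are less than $k$. If one of the elements is not a bracket, then either both equal $e$ or they are
$\sim_k$-equivalent points of $X$, and the assertion is clear.

Otherwise, $t$ and $t'$ are brackets of the same rank $r$, and their first constituents, their second constituents,
and their parents are $\approx_k$-equivalent. If $j\le r$, then the first two claims follow from (F1) and the induction
hypothesis for the parents. If $j>r$, then $\theta_j(t)$ and $\theta_j(t')$ are quadruples, which coincide by the
induction hypothesis. In this case, $p_{j,i}(t)$ and $p_{j,i}(t')$ are $t$ and $t'$, or $e$ and $e$, or corresponding
constituents, so they are $\approx_k$-equivalent. The claim about strings follows from the induction hypothesis for the
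parents if $r>0$ and for the constituents if $r=0$.
\end{proof}

Let $\sigma$ be the topology on $S$ generated by the classes of the relations $\approx_k$. By \eqref{e1} and
Lemma~\ref{l1}, it is metrizable, and all maps $p_{k,i}$ are continuous with respect to it. (We do not claim that
multiplication is.) Let $\mathscr S_0$ consist of all classes of the relations $\approx_k$ and all sets
$\ell^{-1}(O_1\times\dots\times O_n)$, where $n\in\omega$ and the sets $O_j$ are open and weakly closed in $X$. By
Lemma~\ref{l1}, all members of $\mathscr S_0$ are $\sigma$-closed. Their traces on $X$ are open in~$X$.

We say that a topology $\tau$ on $S$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\tau\supset\sigma$, and $\tau$ has a base consisting of $\sigma$-closed sets;
\item[(ii)] $\ell$ and all $p_{k,i}$ are continuous when $S$ is endowed with $\tau$;
\item[(iii)] the trace on $X$ of every $\tau$-open set is open in $X$;
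\end{enumerate}
and every $C\in\tau$ satisfies the following two conditions:
\begin{enumerate}
\item[(iv)] if $ab\in C$ and $k\in\mathbb N$, then there exist neighborhoods $A$ of $a$ and $B$ of $b$ such that $C$
contains every bracket $u=[t,s]$ with $t\in A$, $s\in B$, and $\rho(u)<k$;
\item[(v)] if $ab\in C$, then there exist neighborhoods $A$ of $a$ and $B$ of $b$, a number $k\in\mathbb N$, and a
$\sigma$-closed set $D\in\tau$ such that $ab\in D\subset C$ and $D$ contains every bracket $u=[t,s]$ with $t\in A$,
$s\in B$, $\rho(u)\ge k$, and $u^-\in D$.
\end{enumerate}
Conditions (iv) and (v) are preserved by finite intersections and by unions of the sets $C$, so it suffices to check
them on a subbase. For a given $C$, they remain valid when the topology is refined. Therefore, the supremum of a
nonempty chain of admissible topologies is admissible.

\begin{lemma}
\label{l2}
Let $\tau\supset\sigma$ be a topology on $S$ satisfying \textup{(ii)}, let $c=ab$, and let $k\in\mathbb N$. Then there
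exist neighborhoods $A$ of $a$ and $B$ of $b$ and a continuous map $\psi\colon S\times S\to S$ with $\psi(a,b)=c^-$
such that, whenever $u=[t,s]$, $t\in A$, $s\in B$, and $\rho(u)<k$, we have
$$
c=[a,b],\qquad \rho(u)=\rho(c),\qquad u^-=\psi(t,s),\qquad\text{and}\qquad t\prec s\iff a\prec b.
$$
\end{lemma}

\begin{proof}
The assertion becomes stronger as $k$ grows, so we may assume that $k$ exceeds the ranks of $a$, $b$, and $c$. Since
$E$ is clopen, it follows from (ii) that the set of pairs passing any given test is clopen in $S\times S$.

Suppose that $a$ and $b$ do not form a bracket. By (F2) and property (3), one of the pairs $(a,b)$ and $(b,a)$ passes a
test of level $k$. So do all nearby pairs. Hence, for suitable $A$ and $B$, all brackets $[t,s]$ with $t\in A$ and
$s\in B$ have rank at least $k$, and we can take a constant map for~$\psi$.

Now let $c=[a,b]$. We may assume that $a\not\approx_k b$. Choose $A$ and $B$ inside the $\approx_k$-classes of $a$ and
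$b$ so that, for $t\in A$ and $s\in B$, the pairs $(t,s)$ and $(s,t)$ pass the same tests of level less than $k$ as
$(a,b)$ and $(b,a)$, respectively. This is possible, because there are only finitely many such tests. By
Lemma~\ref{l1}, we have $t\prec s$ if and only if $a\prec b$. If $u=[t,s]$ has rank less than $k$, then none of the four
pairs passes a test of level $k$ or higher. Thus, the recursion makes the same choices for $u$ and for $c$. This gives
$\rho(u)=\rho(c)$ and $u^-=\psi(t,s)$, where $\psi(t,s)$ is $e$, $p_{\rho(c),-i}(t)$, or $p_{\rho(c),-i}(s)$, according
to the choice made for~$c$.
\end{proof}

\begin{lemma}
\label{l3}
Let $\mathscr S\supset\mathscr S_0$ be a family of $\sigma$-closed sets whose traces on $X$ are open. Let $\tau$ be
generated by the sets $\varphi^{-1}(C)$, where $C\in\mathscr S$ and $\varphi$ is a finite \textup(possibly
empty\textup) composition of maps $p_{k,i}$. If all members of $\mathscr S\setminus\mathscr S_0$ satisfy \textup{(iv)}
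and \textup{(v)} with respect to $\tau$, then $\tau$ is admissible.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) follow from the definition of $\tau$, condition (c), and the $\sigma$-continuity of the maps
$p_{k,i}$. Condition (iii) holds, because the restriction of each $\varphi$ to $X$ is the identity or the constant map
with value $e$. In verifying (iv), we may assume by Lemma~\ref{l2} that $c=ab$ is the bracket $[a,b]$ and consider only
brackets $u=[t,s]$ satisfying the conclusion of that lemma.

Let $C\in\mathscr S_0$. By (F1), condition (v) holds with $D=C$ and $k$ large enough. The type $\theta_j(u)$ is obtained
from $\theta_j(t)$, $\theta_j(s)$, and $\theta_j(\psi(t,s))$ by the formula which yields $\theta_j(c)$ for
$(t,s)=(a,b)$. Hence $u\approx_j c$ if $(t,s)$ is close enough to $(a,b)$. Similarly, $\ell(u)$ is given by one of the
expressions $\ell(\psi(t,s))$, $\ell(t)^\frown\ell(s)$, and $\ell(s)^\frown\ell(t)$, namely, by the one used for $c$.
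Each of them is continuous in $(t,s)$. This proves (iv) for~$C$.

We treat the other subbasic sets by induction on the number of factors in $\varphi$. Let $C=p_{j,i}^{-1}(C')$, where
$C'\in\tau$ is $\sigma$-closed and satisfies (iv). By (F1), condition (v) holds with $D=C$ and $k=j$. Let us check (iv).
If $j\le\rho(c)$, then $p_{j,i}(u)=p_{j,i}(\psi(t,s))$; this expression is continuous in $(t,s)$ and takes the value
$p_{j,i}(c)\in C'$ at $(a,b)$. If $j>\rho(c)$, then $p_{j,i}(u)$ equals $u$, $e$, $t$, or $s$, while $p_{j,i}(c)$ equals
$c$, $e$, $a$, or $b$, respectively. In the first case, we apply (iv) to $C'$; in the other three, it suffices that
$C'$ is open.
\end{proof}

\begin{lemma}
\label{l4}
Let $\tau$ be admissible, and let $ab\in C\in\tau$. Then there exist sets $A\ni a$ and $B\ni b$ with $AB\subset C$
which are open in some admissible topology containing~$\tau$.
\end{lemma}

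\begin{proof}
Apply (v) to obtain a $\sigma$-closed set $D\in\tau$ with $ab\in D\subset C$, a number $m$, and neighborhoods $A'$ of
$a$ and $B'$ of $b$. Increase $m$ so that it exceeds $\rho(a)$ and $\rho(b)$ and so that no two distinct elements among
$a$, $b$, $e$, and the constituents of $a$ and $b$ are $\approx_m$-equivalent. Then apply (iv) to $D$ and $m$. After
shrinking $A'$ and $B'$, we may assume that they are $\tau$-open, $\sigma$-closed, and contained in the
$\approx_m$-classes of $a$ and $b$, respectively, and that
\begin{equation}
\label{e2}
\text{if $u=[t,s]$, $t\in A'$, $s\in B'$, and either $\rho(u)<m$ or $u^-\in D$, then $u\in D$.}
\end{equation}

Put $A_{m-1}=A'$ and $B_{m-1}=B'$. For $k\ge m$, let $\widehat A_k$ and $\widehat B_k$ be the unions of the
$\approx_k$-classes meeting $A_{k-1}$ and $B_{k-1}$, respectively, and let
\begin{align*}
A_k&=\{t\in A_{k-1}:\ \text{for each $i$, if $p_{k,i}(t)\in\widehat B_k$, then $p_{k,-i}(t)\in D$}\},\\
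B_k&=\{s\in B_{k-1}:\ \text{for each $i$, if $p_{k,i}(s)\in\widehat A_k$, then $p_{k,-i}(s)\in D$}\}.
\end{align*}
The sets $\widehat A_k$ and $\widehat B_k$ are $\sigma$-clopen and decrease as $k$ grows. By induction, $A_k$ and $B_k$
are $\tau$-open and $\sigma$-closed. We set $A=\bigcap_k A_k$ and $B=\bigcap_k B_k$; these sets are $\sigma$-closed.
The construction is symmetric, so each statement below about $A$ also holds for~$B$.

If $\rho(t)<k\le n$, then $p_{n,i}(t)=p_{k,i}(t)$. Since $\widehat B_n\subset\widehat B_k$, it follows that
\begin{equation}
\label{e3}
\text{if $k\ge m$, $t\in A_k$, and $\rho(t)<k$, then $t\in A$.}
\end{equation}
In particular, $A\cap X=A_m\cap X$ is open in $X$. If $p_{m,i}(a)\in\widehat B_m$, then $p_{m,i}(a)\approx_m b$. By the
choice of $m$, this means that $p_{m,i}(a)=b$, whence $p_{m,-i}(a)=ab\in D$. Thus, $a\in A_m$, and $a\in A$
by~\eqref{e3}.

Let us show that $AB\subset D$. Take $t\in A$ and $s\in B$. If $t$ and $s$ do not form a bracket, then, by (F2) and
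symmetry, we may assume that $(s,ts)=(p_{k,i}(t),p_{k,-i}(t))$ for some $k\ge m$. Since $s\in\widehat B_k$ and
$t\in A_k$, we have $ts\in D$. Suppose that $ts=u=[t,s]$. If $\rho(u)<m$, then $u\in D$ by \eqref{e2}. If
$k=\rho(u)\ge m$, then, up to symmetry, $u^-=p_{k,-i}(t)$ for some $i$ with $p_{k,i}(t)\approx_k s$. Hence
$p_{k,i}(t)\in\widehat B_k$, so that $u^-\in D$, and \eqref{e2} again gives $u\in D$.

Let $\mathscr S$ consist of $A$, $B$, and all $\sigma$-closed members of $\tau$, and let $\tau'\supset\tau$ be the
topology generated by $\mathscr S$ as in Lemma~\ref{l3}. By that lemma, it remains to verify (iv) and (v) for the set
$A$ with respect to $\tau'$. Suppose that $c_1=a_1b_1\in A$.

In (iv) we may assume that $k\ge m$. It then suffices to apply (iv) to the $\tau$-open set $A_k$ and use~\eqref{e3}.

To prove (v), let $(v,w)$ be one of the four pairs $(a_1,b_1)$, $(b_1,a_1)$, $(c_1,e)$, and $(e,c_1)$. Then $w=c_1v$.
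If $v\in B$, then $w\in AB\subset D$, so $D$ is a $\tau$-neighborhood of $w$. If $v\notin B$, then $v$ lies outside
some $\sigma$-closed set $B_j$. In this case, there is a $k>j$ for which the $\approx_k$-class of $v$ misses $B_j$;
this class then misses $\widehat B_n$ for all $n\ge k$. Therefore, we can choose a $k\ge m$ and $\tau$-neighborhoods
$U(z)$ of the points $z\in\{a_1,b_1,c_1,e\}$ so that, for each of the four pairs $(v,w)$,
\begin{equation}
\label{e4}
\text{either}\quad U(w)\subset D\quad\text{or}\quad U(v)\cap\widehat B_n=\varnothing\ \text{ for all $n\ge k$}.
\end{equation}
Apply (v) for $\tau$ to $a_1$, $b_1$, and the open neighborhood $A'\cap U(c_1)$ of $c_1$. We obtain neighborhoods $A''$
of $a_1$ and $B''$ of $b_1$, a number $k'$, and a set $D'$. The set $D'\cap A$ is $\sigma$-closed and $\tau'$-open, and
it contains $c_1$. Consider a bracket $u=[t,s]$ such that
$$
t\in A''\cap U(a_1),\qquad s\in B''\cap U(b_1),\qquad \rho(u)\ge\max\{k,k'\},\qquad u^-\in D'\cap A.
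$$
We have $u\in D'\subset A'\cap U(c_1)$. If $m\le n\le\rho(u)$, then $u$ satisfies the implications in the definition of
$A_n$, because $u^-$ does and (F1) holds. If $n>\rho(u)$, then each pair $(p_{n,i}(u),p_{n,-i}(u))$ is one of $(t,s)$,
$(s,t)$, $(u,e)$, and $(e,u)$, and $u$ satisfies these implications by \eqref{e4}. Thus, $u\in D'\cap A$, which
proves~(v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Lemma~\ref{l3} with $\mathscr S=\mathscr S_0$ shows that admissible topologies exist. By Zorn's lemma, there is a
maximal admissible topology $\tau$. For this topology, the sets $A$ and $B$ in Lemma~\ref{l4} are $\tau$-open, so
multiplication is jointly continuous. By (i), $\tau$ is submetrizable and zero-dimensional. The map $\ell$ is
continuous by (ii), and the inclusion $X\to S$ is continuous by (iii). Since $\ell$ is the identity on $X$, this
inclusion is an embedding. Properties (2) and (3) have already been established.
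\end{proof}

\section{There is a Regular Topological Loop\\ Which is Not Completely Regular}

\begin{theorem}
\label{t2}
There exists a topological Steiner loop $M$ of cardinality $2^\omega$ with the following properties:
\begin{enumerate}
\item[\textup{(1)}] $M$ is submetrizable \textup(and hence Hausdorff\/\textup) and regular\textup;
\item[\textup{(2)}] $M$ is not completely regular.
\end{enumerate}
\end{theorem}

We apply Theorem~\ref{t1} to a chain of copies of a variant of Heath's V-space \cite{Heath}, realized inside the
Pixley--Roy hyperspace \cite{PR} of the Cantor set. Chaining nonnormal spaces in order to destroy complete regularity
is a classical device, which goes back to Tychonoff; see Jones~\cite{Jones}.

Take the sets $T_n$ from Theorem~\ref{tA}, and let
$$
X=\bigcup_{n\in\omega}\Bigl(\bigl\{\{p\}:p\in T_n\bigr\}\cup\bigl\{\{p,q\}:p\in T_n,\ q\in T_{n+1}\bigr\}\Bigr).
$$
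For $x,y\in X$, we write $x\sim_k y$ if $\{p|k:p\in x\}=\{p|k:p\in y\}$, where $p|k$ is the initial segment of $p$ of
length $k$. We put
$$
O_k(x)=\{y\in X: x\subset y,\ y\sim_k x\}\qquad\text{and}\qquad E=\{(x,y)\in X\times X:x\cap y\ne\varnothing\}.
$$
If $y\in O_k(x)$, then $O_k(y)\subset O_k(x)$. Hence there is a topology on $X$ in which the sets $O_k(x)$,
$k\in\mathbb N$, are open and form a base of neighborhoods of $x$. We endow $X$ with this topology.

\begin{lemma}
\label{l5}
The relations $\sim_k$ form a scale on $X$, and $E$ is clopen in $X\times X$. If $f\colon X\to\mathbb R$ is continuous
and $f(\{p\})\le c$ for all $p\in T_0$, then, for every $n\in\omega$, there is a $q\in T_n$ with $f(\{q\})\le c$.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are obvious. If $p\notin y$ and $k$ is large, then no set $\sim_k$-equivalent to $y$ contains
$p$. Therefore, the sets $\{y\in X:p\in y\}$ are weakly closed, and so are the sets $O_k(x)$. This proves (c).
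Similarly, if $x\cap y=\varnothing$ and $k$ is large, then every member of $O_k(x)$ is disjoint from every member of
$O_k(y)$; thus, $E$ is closed. It is open, because all members of $O_k(x)$ contain~$x$.

We show by induction on $n$ that the set $\{q\in T_n:f(\{q\})>c\}$ is meager, which suffices. Suppose that this holds
for $n$. Then $P=\{p\in T_n:f(\{p\})\le c\}$ has nonmeager intersection with every nonempty open set. Fix
$\varepsilon>0$. The set $P$ is the union of the sets
$$
P_k=\{p\in P: f(y)<c+\varepsilon\ \text{ for all }y\in O_k(\{p\})\},
$$
so the union $U_\varepsilon$ of the interiors of the closures $\overline{P_k}$ is open and dense in the Cantor set.
Let $q\in T_{n+1}\cap\overline{P_k}$. For every $j\ge k$, there is a $p\in P_k$ with $p|j=q|j$, and then
$\{p,q\}\in O_k(\{p\})\cap O_j(\{q\})$. By continuity, $f(\{q\})\le c+\varepsilon$. Thus, $f(\{q\})\le c$ for all
$q\in T_{n+1}\cap\bigcap_{r\in\mathbb N}U_{1/r}$.
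\end{proof}

From now on, $S$ and $\ell$ are the topological loop and the map which Theorem~\ref{t1} provides for these $X$ and $E$.
For $m,j\in\omega$, we define an open subset of $X$ by
$$
G(m,j)=\{x\in X: x\cap T_i\ne\varnothing\ \text{ for some $i$ with $|i-m|\le j$}\}.
$$
Every point $E$-related to a point of $G(m,j)$ belongs to $G(m,j+1)$, and the sets $G(0,n)$ and $G(2n+2,n)$ are
disjoint. For $0\le j\le n$, let
$$
V_{n,j}=\{t\in S:\ \text{all entries of $\ell(t)$ belong to $G(0,j)\cup G(2n+2,j)$}\}.
$$
For $t\in V_{n,n}$, let $\chi_n(t)\in\mathbb Z_2$ be the parity of the number of positions in $\ell(t)$ which carry
points of $G(2n+2,n)$. The function $\chi_n$ will be needed only in the next section.

\begin{lemma}
\label{l6}
The sets $V_{n,0}\subset\dots\subset V_{n,n}$ are open neighborhoods of $e$, the function $\chi_n$ is locally constant,
and $\chi_n(e)=0$. If $j<n$ and $t,s\in V_{n,j}$, then
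$$
ts\in V_{n,j+1}\qquad\text{and}\qquad\chi_n(ts)=\chi_n(t)+\chi_n(s).
$$
\end{lemma}

\begin{proof}
The first assertion holds, because $\ell$ is continuous, $\ell(e)=\varnothing$, and $G(0,n)$ and $G(2n+2,n)$ are
disjoint open sets. To prove the second, split the positions of $\ell(t)$, $\ell(s)$, and $\ell(ts)$ into pairs as in
the definition of $E$-matched strings. Each pair includes a position of $\ell(t)$ or $\ell(s)$. Therefore, either both
of its entries belong to $G(0,j+1)$ or both belong to $G(2n+2,j+1)$. It follows that $ts\in V_{n,j+1}$ and that the
total number of positions carrying points of $G(2n+2,n)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $M$ be the set of all sequences $\mathbf x=(x_n)_{n\in\omega}$ in $S$ such that $x_n=e$ for all but finitely many
$n$. With coordinatewise multiplication, $M$ is a Steiner loop of cardinality $2^\omega$; we denote its identity
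element by $\mathbf e$. For $k\in\omega$ and open sets $U_0,\dots,U_{k-1}\subset S$, we define a \emph{basic set of
order $k$} by
$$
W(U_0,\dots,U_{k-1})=\{\mathbf x\in M: x_n\in U_n\ \text{for $n<k$ and}\ x_n\in V_{n,n-k}\ \text{for $n\ge k$}\}.
$$
Suppose that $\mathbf x$ belongs to this set, $k'\ge k$, and $x_n=e$ for $n\ge k'$. Put $U_n=V_{n,n-k}$ for
$k\le n<k'$. Since $V_{n,n-k'}\subset V_{n,n-k}$ for $n\ge k'$, we have
\begin{equation}
\label{e5}
\mathbf x\in W(U_0,\dots,U_{k'-1})\subset W(U_0,\dots,U_{k-1}).
\end{equation}
The basic sets cover $M$, and the intersection of two basic sets of the same order is a basic set. Hence the basic sets
form a base of a topology on $M$. This topology contains the one induced from the product $S^\omega$, so $M$ is
submetrizable.

Let us check that multiplication is continuous. Suppose that $\mathbf a\mathbf b\in W(U_0,\dots,U_{k-1})$. In view of
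\eqref{e5}, we may assume that $a_n=b_n=e$ for $n\ge k$. Put $U_k=V_{k,0}$ and, for $n\le k$, choose open sets
$A_n\ni a_n$ and $B_n\ni b_n$ with $A_nB_n\subset U_n$. For $n>k$, Lemma~\ref{l6} gives
$V_{n,n-k-1}V_{n,n-k-1}\subset V_{n,n-k}$. Therefore,
$$
W(A_0,\dots,A_k)\,W(B_0,\dots,B_k)\subset W(U_0,\dots,U_{k-1}).
$$
Thus, $M$ is a topological loop. It is regular by Remark~\ref{r1}.

To prove (2), consider the basic set $W=\{\mathbf x\in M:x_n\in V_{n,n}\text{ for all }n\}$ of order $0$. It is a
neighborhood of $\mathbf e$. Suppose that $f\colon M\to\mathbb R$ is continuous, $f(\mathbf e)=0$, and $f=1$ outside
$W$. Take a basic neighborhood of $\mathbf e$ on which $f<1/2$, and let $k$ be its order. Define
$\iota_k\colon S\to M$ by letting $\iota_k(t)$ have $t$ in position $k$ and $e$ elsewhere. The preimage under $\iota_k$
of a basic set is empty, or is its $k$th defining open set $U_k$, or is one of the sets $V_{k,j}$. Hence $\iota_k$ is
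continuous.

If $p\in T_0$, then $\{p\}\in V_{k,0}$, so $f(\iota_k(\{p\}))<1/2$. If $q\in T_{k+1}$, then $\{q\}$ belongs to neither
$G(0,k)$ nor $G(2k+2,k)$. Hence $\{q\}\notin V_{k,k}$ and $f(\iota_k(\{q\}))=1$. This contradicts Lemma~\ref{l5} for
the restriction of $f\circ\iota_k$ to~$X$.
\end{proof}

\section{Continuous Functions Need Not Separate\\ the Points of a Topological Loop}

\begin{theorem}
\label{t3}
There exists a regular Hausdorff topological Steiner loop $\widetilde M$ and an element $z\in\widetilde M$ different
from the identity such that every continuous function $\widetilde M\to\mathbb R$ takes the same value at $z$ and at the
identity.
\end{theorem}

\begin{proof}
As an abstract loop, $\widetilde M$ is the direct product $\mathbb Z_2\times M$, and $z=(1,\mathbf e)$. For
$\varepsilon\in\mathbb Z_2$ and open sets $U_0,\dots,U_{k-1}\subset S$, we define a basic set of order $k$ in
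$\widetilde M$ by
$$
W_\varepsilon(U_0,\dots,U_{k-1})=\Bigl\{\Bigl(\varepsilon+\sum_{n\ge k}\chi_n(x_n),\ \mathbf x\Bigr):
\mathbf x\in W(U_0,\dots,U_{k-1})\Bigr\}.
$$
The sum has only finitely many nonzero terms. Suppose that $(\delta,\mathbf x)$ belongs to this set, $k'\ge k$, and
$x_n=e$ for $n\ge k'$. For $k\le n<k'$, the sets $U_n=\{t\in V_{n,n-k}:\chi_n(t)=\chi_n(x_n)\}$ are open. Since
$\delta=\varepsilon+\sum_{k\le n<k'}\chi_n(x_n)$, we have
\begin{equation}
\label{e6}
(\delta,\mathbf x)\in W_\delta(U_0,\dots,U_{k'-1})\subset W_\varepsilon(U_0,\dots,U_{k-1}).
\end{equation}
As before, it follows that the basic sets form a base of a topology. The projection $\widetilde M\to M$ is continuous,
and two basic sets of the same order with different subscripts are disjoint. Therefore, $\widetilde M$ is Hausdorff. In
fact, the projection is a two-sheeted covering.

Take points $(\alpha,\mathbf a)$ and $(\beta,\mathbf b)$ and a neighborhood of their product. By \eqref{e6}, we may
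assume that this neighborhood is $W_{\alpha+\beta}(U_0,\dots,U_{k-1})$ and that $a_n=b_n=e$ for $n\ge k$. Put
$U_k=\{t\in V_{k,0}:\chi_k(t)=0\}$ and, for $n\le k$, choose open sets $A_n\ni a_n$ and $B_n\ni b_n$ with
$A_nB_n\subset U_n$. Let $\mathbf x\in W(A_0,\dots,A_k)$ and $\mathbf y\in W(B_0,\dots,B_k)$. By Lemma~\ref{l6} and the
choice of $U_k$, we have $\mathbf x\mathbf y\in W(U_0,\dots,U_{k-1})$ and
$$
\sum_{n\ge k}\chi_n(x_ny_n)=\sum_{n>k}\chi_n(x_n)+\sum_{n>k}\chi_n(y_n).
$$
This means that $W_\alpha(A_0,\dots,A_k)\,W_\beta(B_0,\dots,B_k)\subset W_{\alpha+\beta}(U_0,\dots,U_{k-1})$. Thus,
$\widetilde M$ is a topological loop. It is regular by Remark~\ref{r1}.

Suppose that some continuous function $f$ takes different values at $(0,\mathbf e)$ and $z$. We may assume that
$f(0,\mathbf e)=0$ and $f(z)=1$. By \eqref{e6}, there exists a $k\in\omega$ and open neighborhoods
$U_0,\dots,U_{k-1}$ of $e$ such that $f<1/3$ on $W_0(U_0,\dots,U_{k-1})$ and $f>2/3$ on $W_1(U_0,\dots,U_{k-1})$. The
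map $t\mapsto(0,\iota_k(t))$ from $S$ to $\widetilde M$ is continuous. Indeed, the preimage of a basic set of order
greater than $k$ is empty or is its $k$th defining open set, and the preimage of any other basic set is empty or has
the form $\{t\in V_{k,j}:\chi_k(t)=\varepsilon\}$. Hence $g(x)=f(0,\iota_k(x))$ is a continuous function on~$X$.

If $p\in T_0$, then $\{p\}\in V_{k,0}$ and $\chi_k(\{p\})=0$, so $(0,\iota_k(\{p\}))\in W_0(U_0,\dots,U_{k-1})$. If
$q\in T_{2k+2}$, then $\{q\}\in V_{k,0}$ and $\chi_k(\{q\})=1$, so $(0,\iota_k(\{q\}))\in W_1(U_0,\dots,U_{k-1})$. Thus,
$g(\{p\})<1/3$ for all $p\in T_0$ and $g(\{q\})>2/3$ for all $q\in T_{2k+2}$, which contradicts Lemma~\ref{l5}.
\end{proof}

\begin{remark}
The spaces $M$ and $\widetilde M$ are rectifiable, and $(x,y,w)\mapsto(xy)w$ is a continuous Mal'tsev operation on each
of them. Hence a regular rectifiable space, or a regular Mal'tsev space, need not be Tychonoff even if it is
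submetrizable, and in general it need not be functionally Hausdorff. In particular, $M$ embeds in no topological
group, and $\widetilde M$ admits no continuous injection into a Hausdorff topological group.
\end{remark}

\begin{remark}
The space $X$ of Section~3 is a retract of a Boolean topological group by \cite{GRS}, but no topological group
containing $X$ carries a map $\ell$ as in Theorem~\ref{t1}. Indeed, in a topological group, a continuous function
separates any neighborhood $V$ of the identity from the complement of $VV$. For $V=V_{1,0}$, such a function would
separate the singletons from $T_0$ and those from $T_2$, contrary to Lemma~\ref{l5}. Our proof uses the fact that, in a
free Steiner loop, each element occurs as the longest member of at most one nontrivial unordered triple $\{a,b,ab\}$.
Thus, each step of the recursion has only one matching condition to satisfy. This fails in a free Boolean group.
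\end{remark}

The loop $\widetilde M$ still has many continuous functions, since it covers a submetrizable loop. We do not know
whether they can all be eliminated.

\begin{problem*}
Does there exist a Hausdorff topological loop with more than one element on which every continuous real-valued function
is constant?
\end{problem*}

\end{document}
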